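# The thermodynamic force in force-based adaptive resolution simulations: existence and an exact response formula for mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive resolution simulations that interpolate forces have no Hamiltonian. The one-body thermodynamic force that levels their density is found by iteration, with no guarantee that it exists. We prove its existence for Langevin dynamics with bounded forces. For any mixture, any density and any planar transition region, a static force that vanishes in the atomistic region produces exactly any prescribed positive density histogram. We then determine the force exactly to first order in a modulation of the resolution, at any density and wavelength. It consists of a chemical potential term and a heat-of-transport term, both given by correlations of the bulk hybrid fluid. An explicit calculation shows that in a mixture the force depends on the molecular masses, even at long wavelengths. No formula built from chemical potentials, partial pressures or mean energies can therefore be exact in general.

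## I. Introduction

The behavior of a soft material is often decided in a small part of it, such as a binding site or a solvation shell. That part needs an atomistic description, while its surroundings mainly supply molecules and heat. A solute in a mixed solvent is a typical case. Its environment can be simplified only if every solvent component still reaches it at the right concentration.

The adaptive resolution scheme (AdResS) [1] couples two such descriptions by interpolating their forces. The resulting dynamics has no Hamiltonian [2], and its density is in general not uniform. Poblete, Praprotnik, Kremer and Delle Site [3] introduced a compensating thermodynamic force, the gradient of the excess chemical potential of bulk hybrid fluids. They regarded it as exact for a wide transition region. For mixtures they added terms tuned by hand.

Later work followed two lines. In the first, force interpolation is kept. Fritsch et al. [4] related the force to the pressure gradient and gave the iteration now in common use. Wang et al. [5] and Agarwal et al. [6] related it to the chemical potential and to the mean energy difference between the representations. Ref. [6] extended this relation to each component of a mixture, with stated limitations. For abrupt coupling to noninteracting tracers [7], Hille and Klein [8] recently obtained part of the force from the bulk pair structure and the rest by iteration.

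In the second line, potentials are interpolated [9,10]. Newton's third law is lost, but the state is a Gibbs state. Chemical potentials are then the right quantities, and the existence of a compensation is a problem of equilibrium density functional theory [11].

That theory does not cover force interpolation. The closest existence theorem we know is that of Lelièvre, Maurin and Monmarché [12] for adaptive biasing with nonconservative forces. It concerns overdamped motion, continuously differentiable forces, and a bias that acts everywhere. Related inverse problems are treated numerically in Ref. [13].

Here we prove existence with inertia, with discontinuous forces, and with the atomistic region left untouched. We then derive the term missing from Ref. [3] and show that, for mixtures, it differs from the expression of Ref. [6].

## II. Adaptive Resolution Concepts

A periodic box of length $L$ along $x$ contains an atomistic region $A$, a coarse-grained region $B$, and transition regions between them. Molecules $i$ and $j$, with center-of-mass coordinates $x_i$ and $x_j$, interact through

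$$
\mathbf F_{ij}=w(x_i)w(x_j)\,\mathbf F^A_{ij}+[1-w(x_i)w(x_j)]\,\mathbf F^B_{ij}. \tag{1}
$$

The switching function $w$ equals 1 in $A$ and 0 in $B$.

Species $a$ has $N_a$ molecules of mass $m_a$. Each atom is coupled to a Langevin thermostat at inverse temperature $\beta$, with friction proportional to its mass. The center of mass of a molecule of species $a$ then obeys

$$
dx_i=u_i\,dt,\qquad
m_a\,du_i=[F_i+f_a(x_i)-m_a\gamma_a u_i]\,dt+\sqrt{2m_a\gamma_a/\beta}\;dW_i . \tag{2}
$$

Here $\gamma_a>0$, the $W_i$ are independent Brownian motions, $F_i$ is the $x$ component of the total interaction force, and $f_a=-V_a'$ is the thermodynamic force.

A molecule is either a point or a connected network of harmonic springs, whose internal coordinates are carried along in all regions. All other forces are bounded measurable functions of the configuration, and

$$
|F_i|\le F_0 . \tag{3}
$$

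The bounded forces may include corrections for finite bond lengths and bond angles. Condition (3) expresses the force capping used in practice [8], and the cap may be arbitrarily high. The function $w$ may jump, and $\mathbf F^B$ may vanish.

## III. Thermodynamic Force for a Transition Region of Any Width

Densities are measured, and forces tabulated, on a mesh. Choose $K\ge3$ disjoint closed intervals on the periodic $x$ axis and call them *nodes*. A node may be a single point. The whole atomistic region is one node. We call the gaps between nodes *ramps*, and let $h$ be their smallest length.

Let $e_n(x)$ equal 1 on node $n$, fall linearly to 0 across the two adjacent ramps, and vanish elsewhere. Then $\sum_ne_n=1$. We use potentials

$$
V_a(x)=\sum_nV_{an}e_n(x),
$$

whose force vanishes on every node, and in particular in $A$.

**Result 1.** *Let $\nu_{an}>0$, with $\sum_n\nu_{an}=1$ for each species. There are constants $V_{an}$ for which the dynamics has a unique stationary state and*

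$$
\Big\langle\sum_{i\in a}e_n(x_i)\Big\rangle=N_a\nu_{an}\qquad\text{for all }a,n. \tag{4}
$$

*The $V_{an}$ obey a bound that depends only on $F_0$, $\beta$, the masses and friction rates, the mesh, and $\nu=\min\nu_{an}$.*

A flat histogram corresponds to $\nu_{an}=L^{-1}\int e_n\,dx$. If the cap applies to the total force on a molecule, the bound is independent of the number of molecules and of the cross section of the box.

Without a Boltzmann factor, it is not obvious that raising the potential empties a region. We show that it does by a heat balance. A molecule on top of a high step releases much heat on average, while the mean heat released in the stationary state is bounded independently of the potential.

### A. Stationary state and heat balance

Collect all velocities and internal coordinates in a vector $y$. Without the bounded forces, the equations are linear and $y$ is exponentially stable. The transition law $P_t^0$ then has a smooth positive density.

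The bounded forces act only on velocities, where the noise also acts. Girsanov's theorem therefore defines the full dynamics and gives its transition law $P_t^V$ an almost everywhere positive density. Together with Pinsker's inequality, it yields

$$
\|P_t^V-P_t^0\|\le C\sqrt t,\qquad \|P_t^V-P_t^{\tilde V}\|\le C|V-\tilde V|\sqrt t . \tag{5}
$$

These bounds hold in total variation, uniformly in the starting point, for $V$ and $\tilde V$ in a bounded set.

For bounded $g$, the first bound makes $P_1^Vg$ the uniform limit, as $t\to0$, of the continuous functions $P_t^0P_{1-t}^Vg$. Hence $P_1^Vg$ is continuous. Linear stability keeps the mean of $|y|^2$ bounded, so time averaging produces a stationary state $\pi_V$ with the same bound.

This is the only state invariant under $P_1^V$. Distinct ergodic states would be mutually singular, whereas each has a positive density. If $\tilde V\to V$, the states $\pi_{\tilde V}$ are tight, and by (5) every limit is invariant under $P_1^V$. Thus $\pi_V$ depends continuously on $V$.

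Now follow one molecule. We drop its labels, use units with $m=\beta=1$, and put $\sigma=\sqrt{2\gamma}$. Stationarity of $u^2/2+V(x)$ gives

$$
\gamma\langle u^2\rangle=\gamma+\langle Fu\rangle\le\gamma+\tfrac12\gamma\langle u^2\rangle+\frac{F_0^2}{2\gamma}.
$$

Hence, for every potential,

$$
\langle u^2\rangle\le u_*^2:=2+F_0^2/\gamma^2. \tag{6}
$$

### B. Heat released at a high step

Put $D=\int_0^1u^2\,dt$, and let $\mathbb E$ denote the average over the noise.

**Lemma.** *For every $\epsilon\in(0,1)$ and $M>0$ there is an $R$, depending only on $\epsilon,M,F_0,\gamma,h,L$, with the following property. Suppose that $V_n$ exceeds the value at a neighboring node by at least $R$. Then $\mathbb E D\ge M$ from every initial state with $e_n(x(0))\ge\epsilon$, whatever the other values of $V$.*

*Proof.* Unwrap the $x$ axis and, by reflection, place the lower neighbor on the right. The force on the right ramp is $f_+\ge R/L$. Call the force on the left ramp $f_-$.

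Put $d=\epsilon h/4$. Let $I$ be the support of $e_n$, shortened by $2d$ at each end. The starting point is at least $2d$ from the ends of $I$. Each end of $I$ lies on a ramp, at least $2d$ from both ends of that ramp. We repeatedly use the integrated equation of motion

$$
u(t)-u(s)=\int_s^t(F+f)\,dt'-\gamma[x(t)-x(s)]+\sigma[W(t)-W(s)]. \tag{7}
$$

*Step 1: motion on a steep ramp.* Suppose that at a stopping time $\tau\le3/4$ the molecule is at an end of $I$, on a ramp with $|f|=c$. Let $t_0=c^{-1/3}\le1/8$.

Assume that the molecule stays within $d$ of $x(\tau)$ for a time $2t_0$. Then

$$
x(\tau+2t_0)-2x(\tau+t_0)+x(\tau)=\int_0^{t_0}[u(\tau+t_0+s)-u(\tau+s)]\,ds
$$

has modulus at most $3d$. By Kolmogorov's inequality, with probability at least $1/2$ we have $|W(\tau+s)-W(\tau)|\le1$ for all $s\le1/4$. On this event, (7) bounds the same modulus from below by

$$
t_0[(c-F_0)t_0-2\gamma d-2\sigma]=c^{1/3}-o(1).
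$$

This exceeds $3d$ for $c\ge c_0$, where $c_0$ depends only on $F_0,\gamma,d$. So on that event the molecule covers a distance $d$ within the time $2t_0$. By the Cauchy–Schwarz inequality, with conditional probability at least $1/2$,

$$
D\ge\Phi(c):=\tfrac12d^2c^{1/3}. \tag{8}
$$

*Step 2: both ramps push the molecule away.* Suppose that $f_-\le0$. Choose a point $x_c$ in node $n$ and set

$$
\varphi(x)=\sqrt{(x-x_c)^2+\delta^2},\qquad g(t)=\min(t,\tfrac12-t).
$$

Then $\varphi''\ge0$ and $|\varphi'|\le1$, and $\varphi'f\ge0$ on $I$. If the molecule stays in $I$ until time $1/2$, Itô's formula gives

$$
\begin{aligned}
2L&\ge\varphi(x(\tfrac12))-2\varphi(x(\tfrac14))+\varphi(x(0))
=\int_0^{1/2}g\;d[\varphi'(x)u]\\
&\ge-\frac{F_0}{16}-\frac{\gamma L}{4}+\sigma\int_0^{1/2}g\,\varphi'(x)\,dW .
\end{aligned}
$$

In the last line the friction term has been integrated by parts.

Since $x(t)$ has a density for $t>0$, the stochastic integral converges in mean square, as $\delta\to0$, to $\int g\,\mathrm{sgn}(x-x_c)\,dW$. By Lévy's theorem, $\int\mathrm{sgn}(x-x_c)\,dW$ is a Brownian motion. The limit is therefore a centered Gaussian variable of variance $\int g^2dt=1/96$.

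This variable violates the displayed inequality with a probability $p_0>0$ that depends only on $L,F_0,\gamma$. So the molecule leaves $I$ by time $1/2$ with probability at least $p_0$.

Fix $c_1\ge c_0$ with $p_0\Phi(c_1)/2\ge M$. If $f_-\le-c_1$ and $R/L\ge c_1$, Step 1 gives $\mathbb ED\ge M$.

*Step 3: the remaining case $f_->-c_1$.* Now $f\ge-c_1$ throughout $I$. Put $u_0=\max(M/d,4d)$. Let $\tau_0$ be the first time at which $u\ge-u_0$ or $x=x(0)-d$. Before that time $u<-u_0$, so $\tau_0\le1/4$.

If $x(\tau_0)=x(0)-d$, then $D\ge u_0d\ge M$.

Otherwise $u(\tau_0)\ge-u_0$, and the molecule is more than $d$ from the left end of $I$. Define

$$
u_1=u_0+1+\gamma L,\qquad \Lambda=\max\{u_1^2/(2d),\;8L+4u_1\}.
$$

Consider the event

$$
\sigma[W(\tau_0+t)-W(\tau_0)]\ge(F_0+c_1+\Lambda)t-1\qquad(0\le t\le\tfrac12).
$$

It contains a uniform neighborhood of a straight path. Its conditional probability is therefore a number $p_1>0$, independent of $R$.

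On this event, (7) gives $u(\tau_0+t)\ge-u_1+\Lambda t$ for as long as the molecule is in $I$. Its displacement is then at least $-u_1t+\Lambda t^2/2$. This is never below $-d$, and it is at least $L$ at $t=1/2$. The molecule thus leaves $I$ through the right end by time $3/4$.

By Step 1, the conditional mean of $D$ is at least $p_1\Phi(R/L)/2$. Choose $R\ge Lc_1$ so large that this is at least $M$. In both alternatives the mean of $D$ given the past at $\tau_0$ is at least $M$, which proves the lemma. ∎

### C. Construction of the force

Take $\epsilon=\nu/3$ and $M=3u_*^2/\nu$. Let $R$, in units of $1/\beta$, be the largest of the resulting constants over all species.

Suppose that node $n$ is at least $R$ above a neighbor. Averaging the lemma over the stationary state and using (6), we get

$$
M\,\pi_V(e_n\ge\epsilon)\le\langle D\rangle\le u_*^2,
\qquad\text{so}\qquad
\langle e_n\rangle\le\epsilon+\frac{u_*^2}{M}=\frac{2\nu}{3}. \tag{9}
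$$

Let $r_{an}(V)$ be the left side of (4) divided by $N_a\nu_{an}$. By (9), such a node has $r_{an}<1$.

Consider the map

$$
V_{an}\mapsto\min\{KR,\;\max\{0,\;V_{an}+r_{an}(V)-1\}\}. \tag{10}
$$

It is continuous by Sec. III A, and it maps the cube $0\le V_{an}\le KR$ into itself. By Brouwer's theorem it has a fixed point. At that point, $r_{an}<1$ implies $V_{an}=0$, and $r_{an}>1$ implies $V_{an}=KR$.

Suppose that (4) fails for species $a$. Since $\sum_n\nu_{an}r_{an}=1$, both cases occur. Walking along the mesh from a node at $KR$ to a node at $0$, we meet a downward step larger than $R$. Its upper node has $V_{an}>0$ and hence $r_{an}\ge1$, which contradicts (9). This proves Result 1. ∎

If the whole set-up has a mirror plane normal to $x$, the argument can be restricted to symmetric potentials. The net current of every species then vanishes as well.

## IV. Thermodynamic Force from Bulk Correlations

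Result 1 gives no formula for the force. Following the idea of Ref. [3], we now express it through the bulk hybrid fluid at constant $w$.

Let the two force fields derive from smooth, rotationally invariant pair potentials $U^A_{ij}$ and $U^B_{ij}$, bounded together with their derivatives. The intramolecular potential is also taken to be smooth. At constant $\lambda=w^2=\lambda_0\in(0,1)$, the fluid is in equilibrium with pair potential $\lambda_0U^A+(1-\lambda_0)U^B$. From here on, brackets denote averages in this state.

The share of molecule $i$ in the energy difference between the representations is

$$
\Delta_i=\tfrac12\sum_{j\ne i}(U^A_{ij}-U^B_{ij}).
$$

For a wave number $k\neq0$ of the box, define

$$
\hat\rho_a=\sum_{i\in a}e^{ikx_i},\quad
j_a=\sum_{i\in a}u_ie^{ikx_i},\quad
E=\sum_i\Delta_ie^{ikx_i},\quad
J=\sum_i\Delta_iu_ie^{ikx_i}.
$$

The matrix $S_{ab}=\langle\hat\rho_a^*\hat\rho_b\rangle$ is positive definite, because the $\hat\rho_a$ are linearly independent functions of the configuration.

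**Result 2.** *Let $\lambda(x)=w(x)^2=\lambda_0+\eta\cos kx$. At any density and composition, exactly one set of potential forces $f_a$ keeps all densities flat to first order in $\eta$. It is*

$$
f_a(x)=\frac{d\lambda}{dx}\,[\mu_a'(k)-Q_a(k)], \tag{11}
$$

*where*

$$
\sum_bS_{ab}\,\mu_b'(k)=\langle\hat\rho_a^*E\rangle,\qquad
\sum_bS_{ab}\,Q_b(k)=ik\int_0^\infty\langle\hat\rho_a^*(t)J(0)\rangle\,dt. \tag{12}
$$

*Derivation.* We use the Kubo formula for Langevin dynamics (see Ref. [14], Sec. 5). Suppose that a small smooth force, whose instantaneous power is $\mathcal P$, is added to the equilibrium dynamics. The stationary mean of a smooth centered observable $O$ then changes, to first order, by

$$
\beta\int_0^\infty\langle O(t)\mathcal P(0)\rangle\,dt .
$$

In a finite box the integrand decays exponentially. For a smooth function $Y$ of the positions, stationarity also gives

$$
\int_0^\infty\langle O(t)\dot Y(0)\rangle\,dt=\langle OY\rangle. \tag{13}
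$$

To first order,

$$
w(x_i)w(x_j)=\lambda_0+\tfrac\eta2(\cos kx_i+\cos kx_j).
$$

Take $V_a=\eta v_a\cos kx$ and define

$$
\delta H=\eta\sum_a\sum_{i\in a}(\Delta_i+v_a)\cos kx_i .
$$

The gradient of $\delta H$ contains derivatives of the switching function, which Eq. (1) omits. The actual perturbation is therefore $-\nabla\delta H$ plus a force $\Delta_i\lambda'(x_i)$ on each center of mass. This decomposition is known from Refs. [5,6]. The power is

$$
\mathcal P=-\frac{d\,\delta H}{dt}+\sum_i\Delta_i\lambda'(x_i)u_i .
$$

By translation invariance, only the $e^{ikx}$ component of the cosine couples to $\hat\rho_a^*$. Using (13), we obtain

$$
\delta\langle\hat\rho_a^*\rangle=-\frac{\beta\eta}{2}\Big[\langle\hat\rho_a^*E\rangle+\sum_bS_{ab}v_b-ik\int_0^\infty\langle\hat\rho_a^*(t)J(0)\rangle\,dt\Big].
$$

All three terms are real, by symmetry under a half turn about a transverse axis. The response vanishes for every species exactly when $v_a=-\mu_a'(k)+Q_a(k)$, which is (11).

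Any other Fourier component of the potentials would produce its own density response through the invertible matrix $S$ at that wave number. It must therefore vanish. ∎

The second coefficient is a ratio of current correlations. For $z>0$, define

$$
C_{ab}(k,z)=\int_0^\infty e^{-zt}\langle j_a^*(t)j_b(0)\rangle\,dt,\qquad
C_{aJ}(k,z)=\int_0^\infty e^{-zt}\langle j_a^*(t)J(0)\rangle\,dt .
$$

We have $d\hat\rho_a^*/dt=-ikj_a^*$, and the equal-time correlations of densities with currents vanish. Integration by parts and (13) then give, as $z\to0$,

$$
k^2C_{ab}/z\to S_{ab},\qquad k^2C_{aJ}/z\to(SQ)_a .
$$

Hence, exactly,

$$
Q(k)=\lim_{z\to0}C(k,z)^{-1}C_J(k,z). \tag{14}
$$

To apply this to a wide region in which $w$ runs from 0 to 1, we make two standard assumptions, which we do not prove. The first is that each slice responds like the bulk fluid at the local $w$, as in Ref. [3]. The second is the usual Green–Kubo assumption: in a large system, the static ratio in (12) has its thermodynamic limit as $k\to0$, and the ratio in (14) is continuous at $k=z=0$. Results 1–3 use neither assumption.

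At small $k$, $\mu_a'$ is the regression coefficient of the energy difference on the particle numbers. It thus becomes $\partial\langle\sum_i\Delta_i\rangle/\partial N_a=\partial\mu_a^{exc}/\partial\lambda$, and we obtain

$$
\boxed{\;f_a(x)=\frac{d\mu_a^{exc}}{dx}-\frac{d(w^2)}{dx}\,Q_a,\qquad \sum_b\mathcal L_{ab}Q_b=\mathcal L_{aJ}\;} \tag{15}
$$

Here $\mathcal L_{ab}$ and $\mathcal L_{aJ}$ are the Onsager coefficients, obtained from $C_{ab}$ and $C_{aJ}$ by setting $k=0$ and letting $z\to0$.

The first term is the force of Ref. [3]. In the second, $Q_a$ has the form of a heat of transport [15]: it is the part of $U^A-U^B$ that a diffusing molecule of species $a$ carries along. The omitted force couples to an energy current, much as in Luttinger's treatment of thermal transport [16].

Every quantity in (15) comes from equilibrium runs at fixed $w$, with the masses and thermostat of the intended simulation. No iteration or tuning is involved.

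## V. Applications to Model Systems

### A. One-component liquid

The total momentum $P=\sum_im_iu_i$ of the bulk fluid changes only through the thermostat. Correlating its equation of motion with a $k=0$ current $X(0)$ and integrating over time gives

$$
\sum_am_a\gamma_a\mathcal L_{aX}=\langle PX\rangle .
$$

We have $\langle Pj_b\rangle=N_b/\beta$ and $\langle PJ\rangle=\langle\sum_i\Delta_i\rangle/\beta$. The second equation in (15) therefore implies

$$
\sum_aN_aQ_a=\Big\langle\sum_i\Delta_i\Big\rangle . \tag{16}
$$

The right side is the $\lambda$ derivative of the free energy $\sum_aN_a\mu_a-p\,\Omega$, where $p$ is the pressure and $\Omega$ the volume. With $\rho_a=N_a/\Omega$, Eq. (15) gives

$$
\sum_a\rho_af_a=\frac{dp}{dx}. \tag{17}
$$

For a single species, such as the tetrahedral liquid of Ref. [3], this fixes the force. We recover the pressure formula of Ref. [4] and the value $Q=\langle\Delta_i\rangle$ of Refs. [5,6].

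For several species, (16) fixes only one combination of the $Q_a$. In a wide transition region, the mixture formula of Ref. [6], its Eq. (25), amounts to setting $Q_a=\langle\Delta_i\rangle_{i\in a}$. This is the $z\to\infty$ limit of the ratio in (14), whereas a flat stationary density requires $z\to0$. We now show that the two differ.

### B. Weakly coupled mixture

Take point molecules with a common friction rate $\gamma$ in a cubic box. Let $U^B=0$ and $U^A=\varepsilon U_{ab}(r)$, with $U_{ab}$ smooth and of finite range.

**Result 3.** *Expand (12) in $\varepsilon$. In each coefficient, let $L\to\infty$ at fixed densities $\rho_b$, with $k=2\pi/L$. Through second order,*

$$
\frac{f_a}{d\lambda/dx}=\frac12\sum_b\rho_b\left[\varepsilon\int U_{ab}\,d^3r-\beta\lambda_0\varepsilon^2\Big(1+\frac{\theta_{ab}}3\Big)\int U_{ab}^2\,d^3r\right],
\qquad \theta_{ab}=\frac{m_b-m_a}{m_a+m_b}. \tag{18}
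$$

*Derivation.* Write $\langle\cdot\rangle_0$ for ideal gas averages and $\hat U$ for the Fourier transform. Put $\tilde U=U-\hat U(0)/\Omega$. The current splits as

$$
J=\sum_ac_aj_a+\sum_{i<j}J_{ij},\qquad
J_{ij}=\tfrac\varepsilon2\tilde U_{ij}\,(u_ie^{ikx_i}+u_je^{ikx_j}),
$$

where $c_a=(\varepsilon/2\Omega)\sum_{j\ne i}\hat U_{ij}(0)$ for $i\in a$. By (13), the first sum contributes exactly $c_a$ to $Q_a$.

The ideal average of $J_{ij}$ over the position and velocity of either molecule vanishes. So $J_{ij}$ contributes nothing at order $\varepsilon$. At order $\varepsilon^2$, it contributes only if the same pair supplies the second factor of $U$ and $\hat\rho_a^*$ is evaluated on a member of that pair. We may also replace $S$ by $\mathrm{diag}(N_a)$ at this order.

Thus $Q_a-c_a$ is a sum over partners of the two-molecule quantity

$$
ik\,\langle J_{12}\,(-\mathcal G)^{-1}e^{-ikx_1}\rangle ,
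$$

where $\mathcal G$ is the generator of the dynamics, molecule 1 is of species $a$, and molecule 2 is of species $b$. The second factor of $U$ comes either from the Boltzmann weight or from $\mathcal G$.

*Contribution of the weight.* The factor $1-\beta\lambda_0\varepsilon\tilde U_{12}$, together with (13), gives

$$
T_1=-\tfrac12\beta\lambda_0\varepsilon^2\langle\tilde U^2\rangle_0,\qquad
\Omega T_1\to-\tfrac12\beta\lambda_0\varepsilon^2\int U^2d^3r. \tag{19}
$$

*Contribution of the dynamics.* For free Langevin motion with generator $\mathcal G_0$,

$$
\chi_0:=(-\mathcal G_0)^{-1}e^{-ikx_1}=\int_0^\infty e^{-ik[x_1+\tau(t)u_1]}\,e^{-k^2b(t)/2}\,dt .
$$

Here $\tau(t)=(1-e^{-\gamma t})/\gamma$, and $b(t)=2t/(\beta m_a\gamma)+O(1)$ is the variance of $x_1(t)$ at a given initial state.

The first-order change of $(-\mathcal G)^{-1}e^{-ikx_1}$ is $(-\mathcal G_0)^{-1}(F_1/m_a)\,\partial_{u_1}\chi_0$, with $F_1=-\lambda_0\varepsilon\,\partial_xU$. It contributes

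$$
T_2=\int\omega_k(dt)\int_0^\infty ds\,\Big\langle J_{12}(0)\,F_1(s)\,e^{-ik[x_1(s)+\tau(t)u_1(s)]}\Big\rangle_0 ,
$$

where

$$
\omega_k(dt)=\frac{k^2\tau(t)}{m_a}\,e^{-k^2b(t)/2}\,dt .
$$

This measure is positive, and its total mass tends to $\beta$ as $k\to0$.

Expand $U$ in a Fourier series. Let $\mathbf k=k\mathbf e_x$, let $\mathbf d_j(s)$ be the displacement of molecule $j$, and define the Gaussian variable

$$
Y=(\mathbf p-\mathbf k)\cdot\mathbf d_1(s)-\mathbf p\cdot\mathbf d_2(s)-k\tau(t)u_1(s).
$$

Average over the initial positions and use $\langle ue^{iY}\rangle_0=i\langle uY\rangle_0e^{-\langle Y^2\rangle_0/2}$. The result is

$$
T_2=\frac{\lambda_0\varepsilon^2}{2\Omega^2}\sum_{\mathbf p\ne0}p_x\hat U(\mathbf p)\int\omega_k(dt)\int_0^\infty ds\,
\Big\langle\big[\hat U(\mathbf p)u_1(0)+\hat U(\mathbf p-\mathbf k)u_2(0)\big]Y\Big\rangle_0e^{-\langle Y^2\rangle_0/2}, \tag{20}
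$$

with the $u_2$ term omitted at $\mathbf p=\mathbf k$.

Let $g_j(s)=2[s-\tau(s)]/(\beta m_j\gamma)$ be the mean square displacement of molecule $j$ along one axis. Since $k\le|\mathbf p|$, we have

$$
|\langle u_j(0)Y\rangle_0|\le C|\mathbf p|,\qquad
\langle Y^2\rangle_0\ge p^2g_2(s),\qquad
\int_0^\infty e^{-p^2g_2/2}ds\le C(1+p^{-2}).
$$

Each summand in (20) is therefore bounded by $C(1+p^2)|\hat U(\mathbf p)|$, uniformly in $L$. Dominated convergence allows us to let $k\to0$ and to replace the sum by an integral.

In this limit,

$$
\langle[u_1(0)+u_2(0)]Y\rangle_0\to\tfrac12p_x(\dot g_1-\dot g_2),\qquad
\langle Y^2\rangle_0\to p^2(g_1+g_2).
$$

Because $g_j\propto1/m_j$, we have $\dot g_1-\dot g_2=\theta_{ab}(\dot g_1+\dot g_2)$. The $s$ integral is then elementary and equals $\theta_{ab}\hat U(\mathbf p)p_x/p^2$. By isotropy and Parseval's identity,

$$
\Omega T_2\to\frac{\beta\lambda_0\varepsilon^2\theta_{ab}}2\int\frac{d^3p}{(2\pi)^3}\,\hat U^2\,\frac{p_x^2}{p^2}
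=\frac{\beta\lambda_0\varepsilon^2\theta_{ab}}6\int U^2d^3r. \tag{21}
$$

Summing over partners gives

$$
Q_a=\tfrac12\sum_b\rho_b\Big[\varepsilon\int U_{ab}\,d^3r-\beta\lambda_0\varepsilon^2\big(1-\tfrac13\theta_{ab}\big)\int U_{ab}^2\,d^3r\Big]. \tag{22}
$$

*The static term.* Split $E$ in the same way, into a combination of the $\hat\rho_a$ and pair terms $E_{ij}$ whose ideal average over either molecule vanishes. The first part contributes $(\varepsilon/2\Omega)\sum_{j\ne i}[\hat U_{ij}(0)+\hat U_{ij}(\mathbf k)]$ to $\mu_a'$. Each partner then adds

$$
-\beta\lambda_0\varepsilon\,\langle e^{-ikx_1}\tilde U_{12}E_{12}\rangle_0=-\frac{\beta\lambda_0\varepsilon^2}{\Omega}\Big[\int U^2d^3r+o(1)\Big].
$$

Hence

$$
\mu_a'=\sum_b\rho_b\Big[\varepsilon\int U_{ab}\,d^3r-\beta\lambda_0\varepsilon^2\int U_{ab}^2\,d^3r\Big]. \tag{23}
$$

Subtracting (22) from (23) gives (18). ∎

We can now compare the prescriptions in this model:

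- The chemical potential gradient of Ref. [3] is (23). At leading order it is twice the correct force.
- The mixture formula of Ref. [6] gives (18) with $\theta_{ab}=0$. So do partial pressures in which each pair virial is shared equally. Their second-order coefficient is wrong for unequal masses.
- The terms in $\theta_{ab}$ cancel from $\sum_a\rho_af_a$, as (17) requires. A check of the total pressure cannot detect them.

Equilibrium configurational averages do not depend on the masses, while (18) does. No expression built from such averages can therefore give the thermodynamic force of every mixture. Kinetic contributions to statistical forces are known in other driven media [17]. Here they enter at the same order in the resolution gradient as the chemical potential itself.

## VI. Conclusion/Outlook

A static thermodynamic force that realizes a prescribed density histogram exists for force-based AdResS at every density, composition and transition width, including abrupt coupling to tracers. It need not act in the atomistic region, and the two representations need not share any thermodynamic property. To first order in the modulation of the resolution, the force is given exactly by Eqs. (11) and (12). For mixtures, these equations replace the tuning of Ref. [3] and correct the static relation of Ref. [6]. In particular, component chemical potentials extracted with that relation carry a kinetic bias.

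Result 1 requires planar geometry, bounded forces and a Langevin thermostat on all molecules. It fixes a histogram, in which the atomistic region counts as one bin. It does not assert that the state is a Gibbs state, that the force is unique, or that the usual iteration converges, and its bound is far from sharp. The use of Eq. (15) across a complete transition region rests on the two assumptions stated in Sec. IV.

We report no simulations, and the size of the kinetic term in real solvents remains to be measured. A direct test is to change the mass of one component while keeping all potentials fixed. Equation (18) predicts how the converged thermodynamic forces change at weak coupling.

## References

1. M. Praprotnik, L. Delle Site, and K. Kremer, J. Chem. Phys. **123**, 224106 (2005).
2. L. Delle Site, Phys. Rev. E **76**, 047701 (2007).
3. S. Poblete, M. Praprotnik, K. Kremer, and L. Delle Site, J. Chem. Phys. **132**, 114101 (2010); arXiv:0907.5497.
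4. S. Fritsch, S. Poblete, C. Junghans, G. Ciccotti, L. Delle Site, and K. Kremer, Phys. Rev. Lett. **108**, 170602 (2012).
5. H. Wang, C. Hartmann, C. Schütte, and L. Delle Site, Phys. Rev. X **3**, 011018 (2013).
6. A. Agarwal, H. Wang, C. Schütte, and L. Delle Site, J. Chem. Phys. **141**, 034102 (2014); equation numbers refer to arXiv:1311.6982.
7. L. Delle Site, C. Krekeler, J. Whittaker, A. Agarwal, R. Klein, and F. Höfling, Adv. Theory Simul. **2**, 1900014 (2019).
8. J. F. Hille and R. Klein, arXiv:2607.24574 (2026).
9. R. Potestio et al., Phys. Rev. Lett. **110**, 108301 (2013); **111**, 060601 (2013).
10. P. Español et al., J. Chem. Phys. **142**, 064115 (2015).
11. J. T. Chayes, L. Chayes, and E. H. Lieb, Commun. Math. Phys. **93**, 57 (1984).
12. T. Lelièvre, L. Maurin, and P. Monmarché, arXiv:2102.09957 (2021), Theorem 1.
13. D. de las Heras, J. Renner, and M. Schmidt, Phys. Rev. E **99**, 023306 (2019).
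14. T. Lelièvre and G. Stoltz, Acta Numerica **25**, 681 (2016).
15. S. R. de Groot and P. Mazur, *Non-Equilibrium Thermodynamics* (North-Holland, Amsterdam, 1962).
16. J. M. Luttinger, Phys. Rev. **135**, A1505 (1964).
17. U. Basu, C. Maes, and K. Netočný, arXiv:1503.02988 (2015).
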